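\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Spiked solutions for critical Schr\"odinger systems]{Spiked solutions for critical Schr\"odinger systems: a short proof in the competitive and weakly cooperative cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Pistoia and Tavares on positive solutions of
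\[
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum_{j\ne i}u_j^2+\lambda_iu_i,\qquad u_i\in H^1_0(\Omega),\quad \Omega\subset\R^4,
\]
whose components blow up at different points as $\lambda_1,\dots,\lambda_m\to0$. It consists of one contraction in $L^\infty$ for a penalized energy and one Pohozaev identity. The original statements need two corrections: the constant in the blow-up rate must be changed, and no $\lambda_i$ may be too small on the exponential scale set by another one. We prove that both corrections are necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^4$ be a bounded domain and let $\mu_i,\lambda_i>0$. We study the cubic Schr\"odinger system
\begin{equation}\label{eq:system}
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum_{j\ne i}u_j^2+\lambda_iu_i,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,m,
\end{equation}
which describes standing waves of coupled Gross--Pitaevskii equations. The components cooperate if $\beta>0$ and compete if $\beta<0$. The cubic power is Sobolev critical, and we are interested in blow-up as $\eps:=\max_i\lambda_i\to0$.

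\medbreak

For $m=1$ this is the Brezis--Nirenberg problem \cite{BN}. Han \cite{Han} and Rey \cite{Rey} showed that its one-bubble solutions concentrate at critical points of the Robin function. Concentrating solutions were built by Rey \cite{Rey} and Musso and Pistoia \cite{MP} in dimensions $N\ge5$. For $N=4$, see Pistoia and Rocci \cite{PR} and Pistoia, Rago and Vaira \cite{PRV}.

For two equations, Chen and Zou \cite{CZ} found least energy solutions, and Chen and Lin \cite{CL} proved that in the cooperative case their components concentrate at a common point. Solutions of \eqref{eq:system} whose components concentrate at different points are due to Pistoia and Tavares \cite{PT}, and their theorems are the subject of this paper. Related solutions have since been obtained for a Lotka--Volterra coupling \cite{GPW} and for $N\ge5$ \cite{GZ}.

\medbreak

We need some notation. Let $\Gamma(x)=(4\pi^2|x|^2)^{-1}$, let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Dirichlet Green function of $\Omega$, and let $\tau(x)=H(x,x)>0$ be the Robin function. As in \cite{PT}, it is understood that $\tau\to+\infty$ at $\partial\Omega$. The bubbles
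\[
U_{\delta,\xi}(x)=\frac{2\sqrt2\,\delta}{\delta^2+|x-\xi|^2},\qquad U:=U_{1,0},
\]
solve $-\Delta U=U^3$ in $\R^4$, and $PU_{\delta,\xi}\in H^1_0(\Omega)$ is defined by $-\Delta PU_{\delta,\xi}=U_{\delta,\xi}^3$. We put
\[
A:=\int_{\R^4}U^3=8\sqrt2\,\pi^2,\qquad \bar\beta:=\Big(4\sum_j\mu_j^{-1}\Big)^{-1}.
\]

\begin{theorem}\label{thm:1}
Let $\Lambda_1,\dots,\Lambda_m\subset\Omega$ be disjoint open sets with $\inf_{\Lambda_i}\tau<\inf_{\partial\Lambda_i}\tau$. Let $K_i$ be the compact set of minimum points of $\tau$ in $\Lambda_i$, and let $d_i:=8\pi^2\tau|_{K_i}$. Fix $\beta\in(-\infty,\bar\beta]$ and $\theta\in(0,1)$. If $\eps$ is small and
\begin{equation}\label{eq:C}
|\beta|\,e^{-2\theta d_j/\lambda_j}\le\lambda_i\qquad\text{for all }i,j,
\end{equation}
then \eqref{eq:system} has a positive solution such that, for some $\delta_i\in(0,1)$ and $\xi_i\in\Omega$, as $\eps\to0$,
\begin{equation}\label{eq:concl}
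\lambda_i|\ln\delta_i|\to d_i,\qquad \dist(\xi_i,K_i)\to0,\qquad \|u_i-\mu_i^{-1/2}PU_{\delta_i,\xi_i}\|_{H^1_0}=o(\delta_i).
\end{equation}
\end{theorem}

Minima can be replaced by stable critical points, in the sense of \cite{MP,PT}.

\begin{definition}
A critical point $x_0$ of $\tau$ is \emph{stable} if it has an open neighbourhood $O\Subset\Omega$ such that $\nabla\tau\ne0$ on $\partial O$, $\deg(\nabla\tau,O,0)\ne0$, and $\tau=\tau(x_0)$ on the \emph{critical set} $K:=\{x\in O:\nabla\tau(x)=0\}$.
\end{definition}

\begin{theorem}\label{thm:2}
Theorem \ref{thm:1} remains true if $K_1,\dots,K_m$ are the pairwise disjoint critical sets of $m$ stable critical points.
\end{theorem}

The coupling may also diverge.

\begin{theorem}\label{thm:3}
In Theorems \ref{thm:1} and \ref{thm:2}, the threshold for $\eps$ and the limits \eqref{eq:concl} are uniform over all $\beta\le\bar\beta$ satisfying \eqref{eq:C}. In particular, $\beta$ may tend to $-\infty$ as $\eps\to0$.
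\end{theorem}

Suppose that $\eps\ln(\min_i\lambda_i)\to0$, as happens when each $\lambda_i$ is larger than a fixed power of $\eps$. Then \eqref{eq:C} eventually holds for every fixed $\beta$. For a suitable $\theta$ it also holds whenever $|\beta|\le\min_je^{ad_j/\lambda_j}$ with $a<2$. The corresponding growth condition in \cite{PT} has $a=1/2$, once the rate constant is corrected as below.

If $K_i$ is a single point, \eqref{eq:concl} gives concentration at that point. Otherwise $\xi_i$ converges along subsequences to points of $K_i$, which we do not prescribe. The statements in \cite{PT} name a limit point in this case too, but the arguments there also locate it only within a set of minimum or critical points.

\medbreak

Our theorems are Theorems 1.1, 1.3 and 1.4 of \cite{PT} (May 2016 version) with two corrections. The limit of $\lambda_i|\ln\delta_i|$ printed there is $16\sqrt2\,d_i$, and no condition like \eqref{eq:C} appears. Without these corrections the statements are false, by the following result.

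\begin{proposition}\label{prop:nec}
There is $\beta_0=\beta_0(\mu_1,\dots,\mu_m)>0$ with the following property. Fix $\beta\le\beta_0$, and take a sequence of positive solutions of \eqref{eq:system} with $\eps\to0$ and $\|u_i-\mu_i^{-1/2}PU_{\delta_i,\xi_i}\|_{H^1_0}\to0$, where $\delta_i\to0$ and the $\xi_i$ tend to distinct points $\xi_i^0\in\Omega$. Then, with $\gamma_{ij}:=\mu_j^{-1}A^2G(\xi_i^0,\xi_j^0)^2>0$,
\begin{equation}\label{eq:law}
|\ln\delta_i|\Big((1+o(1))\lambda_i+\beta\sum_{j\ne i}(\gamma_{ij}+o(1))\delta_j^2\Big)\to8\pi^2\tau(\xi_i^0).
\end{equation}
\end{proposition}

Indeed, suppose that each $\lambda_i|\ln\delta_i|$ has a finite positive limit, as asserted in \cite{PT}.
\begin{itemize}
\item If the $\lambda_i$ are equal, \eqref{eq:law} forces this limit to be $8\pi^2\tau(\xi_i^0)$. This agrees with the scalar case \cite{PR}.
\item In general, \eqref{eq:law} forces $|\beta|\delta_j^2=O(\lambda_i)$ for $j\ne i$. For $\beta\neq0$ this is impossible if, say, $\lambda_1=\exp(-\lambda_2^{-2})$. It also shows that \eqref{eq:concl} implies \eqref{eq:C} for every $\theta>1$ and small $\eps$.
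\end{itemize}
Thus, for fixed $\beta\le\beta_0$, our range of parameters is optimal up to the borderline $\theta=1$, which we do not treat.

\medbreak

Like that of \cite{PT}, our proof is a finite dimensional reduction. Three choices make it short.
\begin{enumerate}
\item We add a quadratic penalty to the energy instead of imposing orthogonality conditions. There are no projected equations, and the derivatives of the reduced energy are \emph{exactly} local Pohozaev integrals.
\item We perturb the bubble itself, in the plain $L^\infty$ norm. The linearized operator is then norm-close to a rescaling of one fixed invertible operator, so no blow-up argument by contradiction is needed.
\item We evaluate the Pohozaev integrals by the antisymmetry of a kernel. This treats the scale, the position and the coupling together. The energy is never expanded, and the errors in the $i$-th component are measured against $\delta_i$ alone.
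\end{enumerate}
Apart from textbook tools, the proof uses only the nondegeneracy of $U$.

These choices have precedents. Making a Fredholm operator invertible by a finite rank term is Schmidt's lemma \cite{VT}. Reductions in weighted sup norms are used in \cite{DFM}. Unweighted norms and compactly supported constraints appear in \cite{GZ}, where the linear estimate is proved by contradiction. Local Pohozaev identities serve as reduced equations in \cite{PWY} and, in dimension four, in \cite{PR,GPW}. The antisymmetry argument is familiar from vortex dynamics \cite{MaPu}.

\medbreak

Section \ref{sec:prelim} introduces the penalized problem and Section \ref{sec:red} solves it. Section \ref{sec:exp} computes the gradient of the reduced energy, and Section \ref{sec:proofs} proves the three theorems. The appendix proves Proposition \ref{prop:nec} and is not used elsewhere.

\section{The reduction argument: preliminaries}\label{sec:prelim}

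Write the unknowns of \eqref{eq:system} as $\mu_i^{-1/2}u_i$ and put $\beta_j:=\beta/\mu_j$. The system becomes
\begin{equation}\label{eq:norm}
-\Delta u_i=u_i^3+V_iu_i,\qquad V_i:=\lambda_i+\sum_{j\ne i}\beta_ju_j^2,
\end{equation}
and its energy is
\[
E(u)=\sum_i\frac1{\mu_i}\int_\Omega\Big(\frac12|\nabla u_i|^2-\frac{\lambda_i}2u_i^2-\frac14u_i^4\Big)-\sum_{i<j}\frac{\beta}{2\mu_i\mu_j}\int_\Omega u_i^2u_j^2 .
\]
Functions in $H^1_0(\Omega)$ are extended by zero. We write $Gf$ for the solution $w\in H^1_0(\Omega)$ of $-\Delta w=f$ in $\Omega$.

Fix $\vartheta\in(\theta,1)$. Let $\Theta_i\Subset\Omega$ be open neighbourhoods of the $K_i$, with disjoint closures, such that
\begin{equation}\label{eq:Theta}
\vartheta d_i<8\pi^2\tau<2d_i\qquad\text{on }\overline\Theta_i .
\end{equation}
They will be chosen in Section \ref{sec:proofs}. The parameters of the construction are
\[
p=(t_i,\xi_i)_{i=1}^m\in Q:=\prod_i\big([\vartheta d_i,2d_i]\times\overline\Theta_i\big),\qquad \delta_i:=e^{-t_i/\lambda_i},\qquad U_i:=U_{\delta_i,\xi_i}.
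\]
All constants $C$, and all symbols $O(\cdot)$ and $o(\cdot)$ as $\eps\to0$, are uniform in $p\in Q$ and in the $\lambda_i$ and $\beta\le\bar\beta$ satisfying \eqref{eq:C}. Since $\vartheta>\theta$, that condition gives
\begin{equation}\label{eq:small}
\lambda_i|\ln\delta_i|\le C,\qquad |\beta|\,\delta_j^2\,|\ln\delta_i|=o(1)\qquad\text{for all }i,j.
\end{equation}

Fix $r>0$ so that the balls $B(\xi_i,3r)$ are disjoint and lie in $\Omega$ for all $p\in Q$. Let $B_i:=B(\xi_i,r)$. We have $\delta_i\le CU_i$ in $\Omega$ and $U_i\le C\delta_i$ outside $B_i$. Hence, for $j\ne i$,
\begin{equation}\label{eq:prod}
U_iU_j\le C(\delta_jU_i+\delta_iU_j),\qquad U_iU_j^2\le C(\delta_j^2U_i+\delta_iU_j^2).
\end{equation}
Integration in polar coordinates gives
\begin{gather}
\int_\Omega U_i\le C\delta_i,\qquad \int_{B_i}U_i^2=16\pi^2\delta_i^2|\ln\delta_i|+O(\delta_i^2),\qquad \|GU_i\|_\infty\le C\delta_i|\ln\delta_i|,\label{eq:int}\\
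z_i:=\Gamma*U_i^2=\frac{2\ln(1+s)}{s}\le2,\qquad\text{where } s=\frac{|x-\xi_i|^2}{\delta_i^2}.\label{eq:z}
\end{gather}
For the bound on $GU_i$, use $0\le G\le\Gamma$ and note that the potential of a radially decreasing function is largest at the centre.

We recall the nondegeneracy of $U$ \cite[Lemma A.1]{BE}: the solutions in $\mathcal D^{1,2}(\R^4)$ of $-\Delta\psi=3U^2\psi$ are the linear combinations of
\[
\psi^0=U+y\cdot\nabla U,\qquad \psi^l=\partial_lU\quad(l=1,\dots,4).
\]
These functions are linearly independent on the unit ball. We can therefore fix $\zeta^0,\dots,\zeta^4\in C_c^\infty(B(0,1))$ with $\int\zeta^k\psi^l=\one_{k=l}$. Set
\[
\zeta_i^k(x):=\delta_i^{-3}\zeta^k\Big(\frac{x-\xi_i}{\delta_i}\Big),\qquad \ell_i^k:=\int\zeta_i^k\,(u_i-U_i),\qquad J_p(u):=E(u)+\sum_{i,k}\frac{(\ell_i^k)^2}{2\mu_i}.
\]
The critical points of the penalized energy $J_p$ are the solutions in $H^1_0(\Omega,\R^m)$ of
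\begin{equation}\label{eq:pen}
-\Delta u_i=u_i^3+V_iu_i-\sum_k\ell_i^k\zeta_i^k .
\end{equation}

\section{Reduction to a finite dimensional problem}\label{sec:red}

For $\phi\in L^\infty(\R^4)$ define
\[
M_i\phi:=3U_i^2\phi-\sum_k\zeta_i^k\int\zeta_i^k\phi,\qquad T_i\phi:=\Gamma*M_i\phi .
\]
Then $|M_i\phi|\le CU_i^2\|\phi\|_\infty$, and so $|T_i\phi|\le Cz_i\|\phi\|_\infty$.

\begin{lemma}\label{lem:T}
The operator $I-T_i$ is invertible on $L^\infty(\R^4)$, and the norm of its inverse does not depend on $(\delta_i,\xi_i)$.
\end{lemma}

\begin{proof}
The isometry $\phi\mapsto\phi(\xi_i+\delta_i\,\cdot)$ reduces the claim to the case $(\delta_i,\xi_i)=(1,0)$. The image of the unit ball under $T_i$ is equi-Lipschitz and decays uniformly at infinity, so $T_i$ is compact. It remains to prove injectivity. If $\phi=T_i\phi$, then $\phi\in\mathcal D^{1,2}(\R^4)$, because $M_i\phi\in L^{4/3}$, and
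\[
-\Delta\phi-3U^2\phi=-\sum_k\zeta^k\int\zeta^k\phi .
\]
Testing with $\psi^l$ gives $\int\zeta^l\phi=0$ for all $l$. By nondegeneracy $\phi=\sum a_l\psi^l$, and $a_l=\int\zeta^l\phi=0$.
\end{proof}

The coupling enters through the potential $W_i:=\sum_{j\ne i}\beta_jU_j^2$. For bounded $f$, let $\G_if$ be the bounded solution $w\in H^1_0(\Omega)$ of $-\Delta w-W_iw=f$ in $\Omega$. This operator is well defined and order preserving, and
\begin{equation}\label{eq:G}
\|\G_if\|_\infty\le2\big\|G|f|\big\|_\infty,\qquad \G_i|W_i|\le1 .
\end{equation}
For $\beta\le0$ this is the maximum principle. For $0<\beta\le\bar\beta$ it follows from the Neumann series, since $\|GW_i\|_\infty\le2\sum_j\beta_j\le\frac12$ by \eqref{eq:z}.

\begin{lemma}\label{lem:G}
In the norm of $L^\infty(\R^4)$,
\[
\|\G_i(U_i^3)-U_i\|_\infty\le C\delta_i,\qquad \|\G_iM_i\phi-T_i\phi\|_\infty\le o(1)\|\phi\|_\infty .
\]
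\end{lemma}

\begin{proof}
Let $v$ be $U_i$ or $T_i\phi$, and put $\sigma:=\sup_{\R^4\setminus B_i}|v|$ and $w:=G(-\Delta v)$. The maximum principle gives $|w-v|\le\sigma$ in $\R^4$. Moreover $\G_i(-\Delta v)=w+\G_i(W_iw)$. Considering separately $B_i$ and its complement, we find
\[
|W_iw|\le2\sigma|W_i|+C|\beta|\max_j\delta_j^2\,|v| .
\]
Hence \eqref{eq:G} yields
\[
\|\G_i(-\Delta v)-v\|_\infty\le3\sigma+C|\beta|\max_j\delta_j^2\,\big\|G|v|\big\|_\infty .
\]
Both claims now follow from \eqref{eq:small}, \eqref{eq:int} and \eqref{eq:z}.
\end{proof}

\begin{proposition}\label{prop:fix}
For small $\eps$ there is a $C^1$ map $Q\ni p\mapsto u^p\in H^1_0(\Omega,\R^m)$ such that $u=u^p$ solves \eqref{eq:pen} and
\begin{equation}\label{eq:sup}
\|u_i-U_i\|_{L^\infty(\R^4)}\le C\delta_i .
\end{equation}
\end{proposition}

\begin{proof}
Write $u_i=U_i+\phi_i$, and give $L^\infty(\R^4)^m$ the norm $\|\phi\|:=\max_i\|\phi_i\|_\infty/\delta_i$. We obtain a solution of \eqref{eq:pen} from any fixed point of the map $F$ defined by
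\begin{align*}
F_i(\phi)&:=\G_i\big(U_i^3+M_i\phi_i+N_i(\phi)\big)-U_i,\\
N_i(\phi)&:=3U_i\phi_i^2+\phi_i^3+\Big(\lambda_i+\sum_{j\ne i}\beta_j(2U_j+\phi_j)\phi_j\Big)(U_i+\phi_i).
\end{align*}
Since $N_i(0)=\lambda_iU_i$, Lemma \ref{lem:G} together with \eqref{eq:G}, \eqref{eq:int} and \eqref{eq:small} gives $\|F(0)\|\le C$.

Fix $R>0$. For $\|\phi\|\le R$ and $\|\eta\|\le1$ we have, in $\Omega$,
\[
|N_i'(\phi)\eta|\le C_R\Big(\delta_i^2U_i+\lambda_i\delta_i+|\beta|\sum_{j\ne i}\delta_jU_jU_i\Big).
\]
By \eqref{eq:G}, \eqref{eq:prod}, \eqref{eq:int} and \eqref{eq:small},
\[
\|\G_iN_i'(\phi)\eta\|_\infty\le C_R\,\delta_i\Big(\delta_i^2|\ln\delta_i|+\lambda_i+|\beta|\sum_{j\ne i}\delta_j^2|\ln(\delta_i\delta_j)|\Big)=o(\delta_i).
\]
Let $T:=\mathrm{diag}(T_1,\dots,T_m)$. With Lemma \ref{lem:G}, this shows that $\|F'(\phi)-T\|=o(1)$ for $\|\phi\|\le R$.

By Lemma \ref{lem:T}, the map $S(\phi):=(I-T)^{-1}(F(\phi)-T\phi)$ therefore satisfies $\|S(0)\|\le C_0$, with $C_0$ independent of $R$, and $\|S'(\phi)\|=o(1)$ on that ball. Take $R=3C_0$. For small $\eps$, $S$ is a contraction of the closed ball into its interior, and its fixed point is a fixed point of $F$.

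Finally, $\G_i=(I-GW_i)^{-1}G$ depends smoothly on $p$, so $F$ is smooth in $(p,\phi)$. Since $I-F'(\phi)$ is invertible, the implicit function theorem shows that the fixed point is $C^1$ in $p$ with values in $L^\infty$. By \eqref{eq:pen}, $u^p$ is then $C^1$ with values in $H^1_0$.
\end{proof}

Define the \emph{reduced energy} $\Phi(p):=J_p(u^p)$. For a fixed index $i$, put
\[
D_0:=\delta_i\partial_{\delta_i}=-\lambda_i\partial_{t_i},\qquad X_0:=1+(x-\xi_i)\cdot\nabla,\qquad D_l:=\partial_{(\xi_i)_l},\qquad X_l:=\partial_{x_l}\quad(l=1,\dots,4).
\]

\begin{proposition}\label{prop:red}
For small $\eps$, $u=u^p$ and $l=0,\dots,4$,
\begin{equation}\label{eq:env}
\mu_iD_l\Phi=\int_{B_i}(\Delta u_i+u_i^3+V_iu_i)\,X_lu_i .
\end{equation}
If $p$ is a critical point of $\Phi$, then $u^p$ solves \eqref{eq:norm}.
\end{proposition}

\begin{proof}
Since $J_p'(u^p)=0$, only the explicit dependence of $J_p$ on $p$ contributes to $D_l\Phi$. With $\tilde u_i(y):=\delta_iu_i(\xi_i+\delta_iy)$ we have $\ell_i^k=\int\zeta^k(\tilde u_i-U)\,dy$. Differentiating this with $u$ held fixed gives
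\[
\mu_iD_l\Phi=\sum_k\ell_i^k\int\zeta_i^k\,X_lu_i,
\]
which is \eqref{eq:env} by \eqref{eq:pen}. Multiply the columns $l\ge1$ of the matrix $\big(\int\zeta_i^kX_lu_i\big)_{k,l}$ by $\delta_i$. Its entries become $\int\zeta^k(\tilde u_i+y\cdot\nabla\tilde u_i)$ and $\int\zeta^k\partial_l\tilde u_i$. By \eqref{eq:sup}, $\tilde u_i=U+O(\delta_i^2)$ uniformly, so an integration by parts shows that these entries are $\one_{k=l}+O(\delta_i^2)$. The matrix is thus invertible, and $\nabla\Phi(p)=0$ forces all the $\ell_i^k$ to vanish.
\end{proof}

\section{Expansion of the gradient of the reduced energy}\label{sec:exp}

Let $u=u^p$ and $f_j:=-\Delta u_j$. For every $j$,
\begin{equation}\label{eq:P}
|u_j|\le CU_j\ \text{ in }\Omega,\qquad \|f_j-U_j^3\|_{L^1(\Omega)}=o(\delta_j),\qquad |\beta|\delta_j^2|\ln\delta_j|=o(1).
\end{equation}
The first bound follows from \eqref{eq:sup}, and the third is in \eqref{eq:small}. For the second, \eqref{eq:sup}, \eqref{eq:prod} and \eqref{eq:int} give
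\[
\|u_j^3-U_j^3\|_{L^1(\Omega)}+\|\ell_j^k\zeta_j^k\|_1\le C\delta_j^3|\ln\delta_j|,\qquad
\|V_ju_j\|_1\le C\delta_j\Big(\lambda_j+|\beta|\sum_{n}\delta_n^2|\ln\delta_n|\Big).
\]
The next two lemmas use only \eqref{eq:P} and the fact that $f_j=u_j^3+V_ju_j$ in $\Omega\setminus B_j$.

Fix $i$, and write $B=B_i$ and $2B=B(\xi_i,2r)$. For each component we single out a source in $B$ and subtract its potential:
\[
\rho_i:=f_i\one_B,\qquad \rho_j:=\beta_iu_i^2u_j\one_B\quad(j\ne i),\qquad h_j:=u_j-\Gamma*\rho_j\quad(\text{all }j).
\]

\begin{lemma}\label{lem:anti}
For all $j$ and $l$ we have $\int\rho_jX_lu_j=\int\rho_jX_lh_j$. Moreover, in $C^1(\overline B)$,
\[
h_i=-A\delta_iH(\cdot,\xi_i)+o(\delta_i),\qquad h_j=A\delta_jG(\cdot,\xi_j)+o(\delta_j)\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
The kernel $X_l[\Gamma(\cdot-y)](x)$ is locally integrable and antisymmetric in $(x,y)$. For $l\ge1$ this holds because $\Gamma$ is even. For $l=0$, its values at $(x,y)$ and $(y,x)$ add up to $2\Gamma(x-y)+(x-y)\cdot\nabla\Gamma(x-y)$, which vanishes by homogeneity. Hence $\int\rho_jX_l(\Gamma*\rho_j)=0$, and this is the first claim.

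For $x\in\overline B$ and $y\in\Omega$ we have $G(x,y)+|\nabla_xG(x,y)|\le C|x-y|^{-3}$, by $0\le G\le\Gamma$ and the gradient estimate for harmonic functions. Consequently
\[
\|Gg\|_{C^1(\overline B)}\le C\,[g],\qquad\text{where }[g]:=\|g\|_{L^1(\Omega)}+\|g\|_{L^\infty(2B)} .
\]
Let $\omega_j:=U_j^3\one_{B_j}$. By \eqref{eq:P} and \eqref{eq:int},
\begin{align*}
[f_i-\rho_i]+\|\rho_i-\omega_i\|_1&=o(\delta_i),\\
[f_j-\rho_j-\omega_j]+\|\rho_j\|_1&=o(\delta_j)\qquad(j\ne i).
\end{align*}
For the sup norms, note that in $2B$ each $f_j-\rho_j$ is $O\big(\delta_j(\delta_j^2+\lambda_j+|\beta|\max_n\delta_n^2)\big)$, because subtracting $\rho_j$ removes the only large terms. Now insert these estimates into
\[
h_j=G(f_j-\rho_j)-\int_BH(\cdot,y)\rho_j(y)\,dy .
\]
The expansions follow because $\omega_j/\delta_j$ concentrates the mass $A$ at $\xi_j$, while $H$ is smooth on $\overline B\times\overline B$ and $G$ is smooth on $\overline B\times\overline B_j$ for $j\neq i$.
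\end{proof}

\begin{lemma}\label{lem:poh}
Let $a_0:=\tau(\xi_i)$ and $a_l:=\frac12\partial_l\tau(\xi_i)$ for $l\ge1$. Then
\[
\int_B(\Delta u_i+u_i^3+V_iu_i)X_lu_i=A^2\delta_i^2a_l-\one_{l=0}\,\lambda_i\int_Bu_i^2-\sum_{j\ne i}\beta_j\int_Bu_i^2u_jX_lh_j+o(\delta_i^2).
\]
\end{lemma}

\begin{proof}
As $H$ is symmetric, $a_l$ is the value of $X_lH(\cdot,\xi_i)$ at $\xi_i$. So Lemma \ref{lem:anti} gives
\[
\int_B\Delta u_i\,X_lu_i=-\int\rho_iX_lh_i=A^2\delta_i^2a_l+o(\delta_i^2).
\]
Let $Y_0=x-\xi_i$ and $Y_l=e_l$ for $l\ge1$. In dimension four,
\begin{gather*}
u_i^3X_lu_i=\tfrac14\Div(u_i^4Y_l),\qquad u_iX_lu_i=\tfrac12\Div(u_i^2Y_l)-\one_{l=0}\,u_i^2,\\
u_j^2u_iX_lu_i=\tfrac12\Div(u_i^2u_j^2Y_l)-u_i^2u_jX_lu_j .
\end{gather*}
On $\partial B$ we have $u_n=O(\delta_n)$ for all $n$. The divergences therefore contribute
\[
O\big(\delta_i^2(\delta_i^2+\lambda_i+|\beta|\max_j\delta_j^2)\big)=o(\delta_i^2).
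\]
Finally, $\beta_ju_i^2u_j\one_B$ is a constant multiple of $\rho_j$, so Lemma \ref{lem:anti} lets us replace $X_lu_j$ by $X_lh_j$.
\end{proof}

By Lemma \ref{lem:anti} and \eqref{eq:small}, each coupling term in Lemma \ref{lem:poh} is $O(|\beta|\delta_j^2\delta_i^2|\ln\delta_i|)=o(\delta_i^2)$. By \eqref{eq:sup} and \eqref{eq:int}, $\lambda_i\int_Bu_i^2=16\pi^2t_i\delta_i^2+o(\delta_i^2)$. Since $A^2=128\pi^4$, formula \eqref{eq:env} becomes
\begin{equation}\label{eq:grad}
\partial_{t_i}\Phi=\frac{16\pi^2\delta_i^2}{\mu_i\lambda_i}\big(t_i-8\pi^2\tau(\xi_i)+o(1)\big),\qquad
\nabla_{\xi_i}\Phi=\frac{64\pi^4\delta_i^2}{\mu_i}\big(\nabla\tau(\xi_i)+o(1)\big).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}

a) \emph{A critical point.} Take small open neighbourhoods $O_i\Subset\Lambda_i$ of the $K_i$. By Sard's theorem, $\tau$ has a regular value $s_i$ with $\tau|_{K_i}<s_i<\min_{\partial O_i}\tau$. Let $\Theta_i:=\{x\in O_i:\tau(x)<s_i\}$. Then \eqref{eq:Theta} holds if $O_i$ is small enough.

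Let $p$ minimize $\Phi$ on $Q$, with $\eps$ small. By \eqref{eq:grad} and \eqref{eq:Theta}, $\partial_{t_i}\Phi$ is negative at $t_i=\vartheta d_i$ and positive at $t_i=2d_i$. If $\xi_i\in\partial\Theta_i$, then moving $\xi_i$ in the direction $-\nabla\tau(\xi_i)$ enters $\Theta_i$ and decreases $\Phi$. Hence $p$ is an interior point of $Q$, and $\nabla\Phi(p)=0$.

\smallskip
b) \emph{The solution.} By Proposition \ref{prop:red}, $u=u^p$ solves \eqref{eq:norm}. We test its $i$-th equation with $u_i^-$ and use the sharp Sobolev inequality $\|U\|_4^2\|v\|_4^2\le\|\nabla v\|_2^2$. By \eqref{eq:sup}, $u_i^-\le C\delta_i$ and $\|u_j\|_4\to\|U\|_4$, so
\[
\|\nabla u_i^-\|_2^2=\int_\Omega(u_i^2+V_i)(u_i^-)^2\le\Big(o(1)+\bar\beta\sum_j\mu_j^{-1}\|U\|_4^2\Big)\|u_i^-\|_4^2\le\Big(\frac14+o(1)\Big)\|\nabla u_i^-\|_2^2 .
\]
Thus $u_i\ge0$, and $u_i>0$ by the strong maximum principle.

Next, $|U_i-PU_i|\le C\delta_i$ by the maximum principle. So \eqref{eq:sup} and \eqref{eq:P} give
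\[
\|u_i-PU_i\|_{H^1_0}^2=\int_\Omega(f_i-U_i^3)(u_i-PU_i)=o(\delta_i^2).
\]
Also $\xi_i\in\Theta_i$, and $\lambda_i|\ln\delta_i|=t_i=8\pi^2\tau(\xi_i)+o(1)$ by \eqref{eq:grad}. The neighbourhoods $\Theta_i$ of $K_i$ can be taken arbitrarily small, so a diagonal argument yields \eqref{eq:concl}. \qed

\subsection{Proof of Theorem \ref{thm:2}}

By excision, $\deg(\nabla\tau,\Theta_i,0)\ne0$ for every sufficiently small open neighbourhood $\Theta_i$ of $K_i$. Divide the components of $\nabla\Phi$ by the positive factors in \eqref{eq:grad}. The resulting continuous field converges uniformly on $Q$ to
\[
\big(t_i-8\pi^2\tau(\xi_i),\ \nabla\tau(\xi_i)\big)_{i=1}^m .
\]
By \eqref{eq:Theta}, the linear homotopy from this field to $(t_i-d_i,\nabla\tau(\xi_i))_{i=1}^m$ has no zero on $\partial Q$. Its degree is therefore $\prod_i\deg(\nabla\tau,\Theta_i,0)\ne0$. So $\Phi$ has a critical point for small $\eps$, and step b) above applies. \qed

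\subsection{Proof of Theorem \ref{thm:3}}

The parameter $\beta$ entered the preceding estimates only through $\beta\le\bar\beta$ and \eqref{eq:small}. Both hold uniformly under \eqref{eq:C}. \qed

\appendix

\section{Necessity of the two corrections}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
We use the normalization \eqref{eq:norm}. Each solution is bounded, by the Brezis--Kato regularity theorem \cite{BK}. By assumption, $\tilde u_i:=\delta_iu_i(\xi_i+\delta_i\,\cdot)\to U$ in $L^4(\R^4)$.

\medbreak
\noindent\emph{Step 1: $u_i\le CU_i$.} Put
\[
q_i:=\Big(2|u_i^2-U_i^2|+\lambda_i+\sum_{j\ne i}\beta_j^+u_j^2\Big)\one_\Omega .
\]
Considering the cases $u_i\le2U_i$ and $u_i>2U_i$, we see that $-\Delta u_i\le8U_i^3+q_iu_i$ in $\Omega$. Hence
\begin{equation}\label{eq:sub}
u_i\le8U_i+\Gamma*(q_iu_i).
\end{equation}
For $2<s<\infty$, the Hardy--Littlewood--Sobolev and H\"older inequalities give $\|\Gamma*(qv)\|_s\le C_s\|q\|_2\|v\|_s$. Here $\|q_i\|_2\le o(1)+C\beta^+$. If $\beta_0$ is small, \eqref{eq:sub} thus bounds $\tilde u_i$ in $L^{5/2}\cap L^6$. By interpolation, $\tilde u_i\to U$ in $L^3\cap L^5$. Since $\Gamma\in L^3+L^{5/3}$, scale invariance and \eqref{eq:z} give
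\begin{equation}\label{eq:kato}
\big\|\Gamma*|u_i^2-U_i^2|\big\|_\infty\to0,\qquad \|\Gamma*q_i\|_\infty\le o(1)+2\sum_j\beta_j^+ .
\end{equation}
From $|x-\xi_i|^2\le2|x-y|^2+2|y-\xi_i|^2$ we get the inequality of ``3G'' type
\[
\Gamma(x-y)U_i(y)\le2U_i(x)\big(\Gamma(x-y)+\Gamma(\xi_i-y)\big).
\]
It implies
\begin{equation}\label{eq:3G}
\Gamma*(qU_i)\le4\|\Gamma*q\|_\infty U_i\qquad\text{for }q\ge0 .
\end{equation}
If $\beta_0\le\bar\beta/4$, the finite number $b:=\sup u_i/U_i$ therefore satisfies $b\le8+(\frac12+o(1))b$. This proves the claim.

\medbreak
\noindent\emph{Step 2: the profile.} Since $\beta$ is fixed, Step 1 and \eqref{eq:prod} give, in $\Omega$,
\[
|f_i-U_i^3|\le C\Big(|u_i^2-U_i^2|+\lambda_i+\sum_{j\ne i}\delta_j^2\Big)U_i+C\delta_i\sum_{j\ne i}U_j^2 .
\]
Integrating, and using $\tilde u_i\to U$ in $L^3$, we obtain \eqref{eq:P}. Applying $G$ instead, and using \eqref{eq:kato}, \eqref{eq:3G} and \eqref{eq:z}, we obtain $|u_i-U_i|\le o(1)U_i+C\delta_i$. In particular,
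\[
\int_{B_i}u_i^2=(16\pi^2+o(1))\delta_i^2|\ln\delta_i| .
\]

\medbreak
\noindent\emph{Step 3: the balance.} Lemmas \ref{lem:anti} and \ref{lem:poh} now apply, and the left-hand side in Lemma \ref{lem:poh} is zero. For $l=0$ this reads
\[
A^2\delta_i^2\big(\tau(\xi_i)+o(1)\big)=\lambda_i\int_{B_i}u_i^2+\sum_{j\ne i}\beta_j\int_{B_i}u_i^2u_jX_0h_j .
\]
In $B_i$ we have $|u_j-h_j|=|\Gamma*\rho_j|\le C\delta_jz_i$. So, by Lemma \ref{lem:anti},
\[
u_jX_0h_j=A^2\delta_j^2\big(G(\xi_i,\xi_j)^2+o(1)+O(|x-\xi_i|+z_i)\big).
\]
Since $\int_{B_i}U_i^2(|x-\xi_i|+z_i)=O(\delta_i^2)$, dividing by $16\pi^2\delta_i^2$ gives \eqref{eq:law}.
\end{proof}

\end{document}
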